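\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\begin{center}\underline{#1}\end{center}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\begin{document}

\title{Exact shape of large domains in two-dimensional systems:\\ a circular hole and a spiral texture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground state of a large two-dimensional domain with $XY$ order, without assuming anything about its symmetry or topology. For a generic anisotropic line tension and every sufficiently large area, we prove that the domain is exactly an annulus bounded by two concentric circles, and that its texture is a logarithmic spiral. There is neither a cusp nor a boojum. The radius of the hole tends to half the ratio of the stiffness to the least line tension. A single number, computed from the minima of the line tension, separates this regime from one in which domains without holes have lower energy than the annulus.
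\end{abstract}
\maketitle

When the interior of a material is rigid, its equilibrium shape follows from its surface energy alone, by the construction of Wulff \cite{Wulff}. A domain of tilted molecules in a Langmuir monolayer is a harder problem, because the tilt direction bends in response to the boundary. Such domains often carry a boojum, a defect lying on or just beyond the edge \cite{LS}, and they display cusp-like features \cite{STK}. Rudnick and Bruinsma \cite{RB} extended the Wulff construction to nearly circular soft domains. For the simplest anisotropy they found that a circle with a virtual boojum is an exact equilibrium. They concluded from a perturbative calculation that large domains generically have a cusp.

That conclusion has since been revised \cite{GF,LR}. Loh and Rudnick \cite{LR} treated domains without holes numerically, found rounded protrusions, attributed the cusp to an error, and left the limit of large radius open. Pettey and Lubensky \cite{PL} showed, for the simplest anisotropy, that on a large disc a central point vortex with a prescribed core costs half the elastic energy of a boojum. They also analyzed the linear stability of both states. Annuli have appeared as trial states in a chiral model \cite{SR}, and spiral textures are familiar between fixed circular walls \cite{dGP,LKM}. Rigorous results concern fixed domains \cite{ABG}, or existence in restricted classes of shapes \cite{LP}. These include simply connected tactoids with infinitely strong anchoring, which do have cusps \cite{GL}. To our knowledge, the least-energy state of a large domain with finite anchoring has not been identified.

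In this paper we identify it. The vortex of Ref.~\cite{PL} needs no separate core, because the domain can open a hole around it. We prove that, beyond a finite radius, a perfectly round annulus has lower energy than every competing shape and texture. The statement is exact, and it needs neither weak anisotropy nor a nearly circular competitor.

The domain $\Omega$ is any bounded open set whose boundary consists of finitely many disjoint rectifiable Jordan curves, each with $\Omega$ on one side only. Corners, cusps, holes and several components are allowed. The texture is a unit vector, written as a complex number $\hat c=e^{i\Theta}$. It is continuous on $\overline\Omega$ and has a square-integrable gradient. The angle $\Theta$ may wind around a hole, and we call the winding number the charge of that hole. The field $j=\nabla\Theta$ is single valued. We minimize the energy of Ref.~\cite{RB},
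\begin{equation}
H=\frac{\kappa}{2}\int_\Omega|j|^2\,d^2x+\oint_{\partial\Omega}\sigma(\phi)\,ds ,\qquad \hat c=\hat n\,e^{i\phi},
\end{equation}
at fixed area $\pi R^2$. Here $\hat n$ is the outward normal.

The line tension $\sigma$ is positive, $2\pi$-periodic and $C^2$. We assume that its least value $\sigma_*$ is attained at finitely many angles per period, with $\sigma''>0$ at each. These \emph{easy angles} form a periodic set $\M\subset\mathbb R$. If $g_i$ are the gaps between consecutive easy angles in one period, we put
\begin{equation}
\nu=\frac1{2\pi^2}\sum_i g_i^2,\qquad \tau_0={\rm dist}(\M,\M+\pi),\qquad \Lambda=\log\frac{2\sigma_*R}{\kappa}.
\end{equation}
A generic $\sigma$ has one easy angle per period, so that $\nu=2$ and $\tau_0=\pi$. In the derivations we use units with $\kappa=\sigma_*=1$ and write $w=\sigma-1$. The elastic energy in a set $X$ is $\E(X)$, and its total is $\E$. The letter $C$ denotes positive constants independent of $R$ and of the state. We begin with the symmetric states.

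\head{$\Omega=\{r<|x|<\bar R\}$}

Here $\bar R=(R^2+r^2)^{1/2}$. A \emph{spiral annulus} is this domain with the texture $\Theta=\theta+\alpha+b\log(|x|/r)$, where $\theta$ is the polar angle. With $L=\log(\bar R/r)$, the boundary angles are $\phi_-=\alpha-\pi$ inside and $\phi_+=\alpha+bL$ outside. The energy is
\begin{equation}
H_s=\pi L(1+b^2)+2\pi r\sigma(\phi_-)+2\pi\bar R\sigma(\phi_+),\qquad bL=\phi_+-\phi_--\pi .
\label{Hs}
\end{equation}

Choose easy angles $\omega_\pm$ whose twist $\tau=\omega_+-\omega_--\pi$ satisfies $|\tau|\le\Lambda^{2/3}$. Regard $H_s$ as a function of $(r,\phi_-,\phi_+)$ near $(\frac12,\omega_-,\omega_+)$. Up to an additive constant, $H_s-2\pi R\sigma(\phi_+)$ tends in $C^2$ to $-\pi\log r+2\pi r\sigma(\phi_-)$ as $R\to\infty$, uniformly in $\tau$. Thus $H_s$ is strictly convex in a small fixed box and has one critical point there. At that point
\begin{equation}
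\bar R\sigma'(\phi_+)=-b,\qquad r\sigma'(\phi_-)=b,\qquad
r\sigma(\phi_-)+\frac{r^2}{\bar R}\sigma(\phi_+)=\frac{(1-b^2)R^2}{2\bar R^2}.
\label{EL}
\end{equation}
Denote its inner radius by $r_s$. It follows that $r_s=\frac12+O(b^2+R^{-1})$, that $b=(\tau/\Lambda)[1+O(\Lambda^{-1})]$, and that
\begin{equation}
H_s=2\pi R+\pi\Lambda+\pi+\pi\tau^2/\Lambda+O(\tau^2\Lambda^{-2}+R^{-1}).
\label{Hexp}
\end{equation}
Let $H_*$ be the least of these finitely many critical energies. For large $R$ it is attained with $|\tau|=\tau_0$.

We will need a dual form of this minimum. Let $I_\omega$ be the closed interval that extends from an easy angle $\omega$ three quarters of the way to the next one on each side. For small $\beta$, the function $w(\phi)+\beta(\phi-\omega)$ has a unique minimizer $\phi_\omega(\beta)$ on $I_\omega$. Its minimum $m_\omega(\beta)$ is $C^2$, with $m_\omega(0)=m_\omega'(0)=0$, and
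\begin{equation}
w(\phi)+\beta(\phi-\omega)\ge m_\omega(\beta)+C^{-1}[\phi-\phi_\omega(\beta)]^2\qquad(\phi\in I_\omega).
\label{Leg}
\end{equation}
The derivative of $\lambda m_\omega(\beta/\lambda)$ with respect to $\lambda$ is $w(\phi_\omega(\beta/\lambda))\ge0$. Freeze $b$ at its critical value and define
\[
G(r)=\pi(1-b^2)\log\frac{\bar R}{r}+2\pi b\tau+2\pi\bar R\,[1+m_{\omega_+}(b/\bar R)]+2\pi r\,[1+m_{\omega_-}(-b/r)].
\]
Equations (\ref{Hs}) and (\ref{EL}) give $G(r_s)=H_s$ and $G'(r_s)=0$. Also $G''=\pi/r^2+o(1)$. For $r$ near $\frac12$, therefore,
\begin{equation}
G(r)\ge H_s+C^{-1}(r-r_s)^2\ge H_*+C^{-1}(r-r_s)^2 .
\label{G}
\end{equation}

\head{$R\to\infty$}

Our result, in the original units, is the following theorem.
\begin{itemize}
\item If $\nu>1$, then for every sufficiently large $R$ the minimum of $H$ over all domains and textures is attained. Every minimizer is a translate of a spiral annulus that solves Eq.~(\ref{EL}) with $|\tau|=\tau_0$. It has
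\[
r=\frac{\kappa}{2\sigma_*}\left[1+O(\Lambda^{-2})\right],\qquad |b|=\frac{\tau_0}{\Lambda}+O(\Lambda^{-2}),
\]
\[
H=2\pi\sigma_*R+\pi\kappa\left[\Lambda+1+\tau_0^2/\Lambda+O(\Lambda^{-2})\right].
\]
\item For every $\nu$, the infimum of $H$ over simply connected domains is
\[
2\pi\sigma_*R+[\nu+o(1)]\,\pi\kappa\Lambda .
\]
If $\nu<1$, no spiral annulus is a minimizer for large $R$.
\end{itemize}

The proof examines sequences of states with $R\to\infty$ under successively tighter bounds on the energy. We pass to subsequences freely, and we take $\Omega$ connected until the last step. Four known tools are used.

(i) \emph{Growth of discs} \cite{SJ}. On the unit sphere or a flat torus, start with finitely many closed discs of small total radius. Dilate them about their centers by a common factor. Whenever two meet, replace them by a disc that contains both and whose radius is the sum of theirs. This produces nested families $\mathcal B(s)$ of disjoint discs with total radius $s$. A mirror symmetry can be preserved, and a disc that meets the mirror is then centered on it. For $\xi\ge0$, with $r_B$ the radius of $B$,
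\begin{equation}
\int_{s_1}^{s_2}\sum_{B\in\mathcal B(s)}r_B\oint_{\partial B}\xi\;\frac{ds}{s}\le\int_{\bigcup\mathcal B(s_2)\setminus\bigcup\mathcal B(s_1)}\xi .
\label{grow}
\end{equation}

(ii) \emph{Conformal maps} \cite{Pom}. A conformal map onto a domain with rectifiable Jordan boundaries extends to the closure, and its derivative is in the Hardy class $H^1$. Let $f=\sum_{k\ge1}f_k\zeta^k$, $F=1+f$ and $\|f\|^2=\sum|f_k|^2$. Put $S[F]=\sum_{n\ge0}|(F^2)_n|^2/(n+1)$, where the subscript denotes a power series coefficient. With $f_0=1$, the difference $\|F\|^4-S[F]$ is the sum over $n$ of the squared deviations of the $n+1$ numbers $f_kf_{n-k}$ from their mean. This identity underlies Carleman's proof of the isoperimetric inequality \cite{Car}. Keeping only $k=0,1$ gives
\begin{equation}
\|F\|^4-S[F]\ge\tfrac12\Sigma,\qquad \Sigma=\sum_{n\ge2}|f_n-f_1f_{n-1}|^2 .
\label{Car}
\end{equation}
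Moreover, if $\|f\|$ is small, the set $\{|f|\ge\frac14\}$ can be covered by discs of total radius $C\|f\|^2$ near the unit circle. Indeed, the nontangential maximal function of $f$ exceeds $\frac18$ on open arcs of total length at most $C\|f\|^2$. Each point of the set lies within a distance $C|I|$ of one such arc $I$.

(iii) \emph{Bonnesen's inequality} \cite{Oss}. A Jordan curve of length $P$ that encloses area $A$ lies between two concentric circles whose radii differ from $(A/\pi)^{1/2}$ by at most $(P^2-4\pi A)^{1/2}$.

(iv) \emph{Functions with jumps} \cite{AFP}. Consider uniformly bounded functions of class $SBV$ whose Dirichlet energies and jump lengths are locally bounded. A subsequence converges in $L^1_{\rm loc}$ to an $SBV$ function. The gradients and the jump parts of the derivatives converge weakly, and the jump length is lower semicontinuous. An $SBV$ function with zero gradient and finite jump length is constant on each piece of a countable partition into sets of finite perimeter. Its boundary traces take those same values almost everywhere.

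\head{$H\le2\pi R+C\log R$}

Let $\Gamma$ be the outer boundary, $P$ its length, and $p$ the total perimeter of the holes. Put
\begin{equation}
T=1+(P-2\pi R)+p+\oint_\Gamma w\,ds,\qquad\text{so that}\qquad \E+T\le H-2\pi R+1 .
\label{T}
\end{equation}
In particular $T\le C\log R$. Map the unit disc onto the interior of $\Gamma$ by $\Phi(\zeta)$, choosing $\Phi(0)$ at a maximum of the conformal radius. Then $\Phi'=R_c(1+f)^2$ with $f(0)=f'(0)=0$, and $R_c\ge R/2$ by (iii). The length of $\Gamma$ is $2\pi R_c\|1+f\|^2$, and the area it encloses is $\pi R_c^2S[1+f]$. Equation (\ref{Car}) thus gives $\|f\|^2\le CT/R$. On the unit circle $\zeta=e^{i\theta}$ we have
\[
\hat n=\zeta e^{2i\arg(1+f)},\qquad ds=R_c|1+f|^2d\theta .
\]

Fix a small $\eta>0$. Let $Z$ be the closed subset of the circle on which $\arg(\hat c/\zeta)$ is at least $\eta$ from $\M$. At a point of $Z$, either $|f|\ge\eta/5$, or both $w(\phi)$ and $ds/(R\,d\theta)$ are bounded below. Hence $Z$ has length at most $C_\eta T/R$. The part of the hole boundaries where $|f|<\frac14$ has length at most $Cp/R$ in the $\zeta$ plane, and the rest is covered by (ii). By compactness, $Z$ and the holes can be covered by finitely many discs of total radius $O(T/R)$.

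Regard the unit disc as a hemisphere and add the mirror images of these discs. Grow them from total radius $\epsilon=C_\eta T/R$ to total radius $\eta$. Each disc interior to the hemisphere has an integer charge $d$. Now travel around the equator, passing each equatorial disc along its half circle. On each equatorial arc the continuous angle $\Theta-\theta$ stays within $\eta$ of one easy angle. Across a disc this easy angle changes by an amount $h$, which we call its \emph{slip}. Counting the total winding gives
\begin{equation}
\sum h=2\pi\Big(\sum d-1\Big).
\label{sum}
\end{equation}
Along a half circle $\Theta$ changes by at least $|h|-4\eta$. Nonzero slips are bounded away from zero. The Schwarz inequality, conformal invariance and Eq.~(\ref{grow}) therefore yield
\begin{equation}
\E\ge\pi\int_\epsilon^\eta Q(s)\,\frac{ds}{s},\qquad Q=\sum d^2+\frac{1-C\eta}{2\pi^2}\sum h^2 .
\label{Q}
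\end{equation}
If every $d$ vanishes, Eq.~(\ref{sum}) shows that each gap in a period is crossed by some slip. Then $\sum h^2\ge\sum g_i^2$, and $Q\ge(1-C\eta)\nu$.

This applies at all scales when there are no holes. Since $\eta$ is arbitrary, it proves the lower bound in the second part of the theorem. For the upper bound, take the disc $|x|<R$, fix distinct angles $\theta_i$, and superpose virtual singularities like those of Ref.~\cite{RB}:
\[
\Theta=\alpha+\sum_i\frac{g_i}{\pi}\,{\rm Im}\log\left[1-(1-R^{-1})e^{-i\theta_i}x/R\right].
\]
On the boundary, $\Theta-\theta$ is within $C/(1+R\min_i|\theta-\theta_i|)$ of a step function that drops by $g_i$ at $\theta_i$. With the gaps in descending cyclic order and a suitable $\alpha$, every step is an easy angle. The boundary energy is then $2\pi R+O(1)$, and the elastic energy is $\pi\nu\log R+O(1)$. Finally, Eq.~(\ref{Hs}) gives $H_s\ge2\pi R+\pi\Lambda+\pi$ for every spiral annulus. The second part of the theorem follows.

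\head{$H\le2\pi R+\pi\log R+C$}

From now on $\nu>1$, and $\eta$ is fixed so that $(1-C\eta)\nu>1$. Call a scale $s$ \emph{simple} if there are no nonzero slips and exactly one interior disc is charged. Its charge is then $1$, by Eq.~(\ref{sum}). We have $Q=1$ at simple scales and $Q\ge1+C^{-1}$ at all others. Equations (\ref{T}) and (\ref{Q}) give
\[
T-\pi\log T+\pi\int_\epsilon^\eta(Q-1)\frac{ds}{s}\le C .
\]
Hence $T\le C$, and every interval $[s,Cs]\subset[\epsilon,\eta]$ contains a simple scale. It follows that $\Phi=\Phi(0)+R\zeta+o(R)$ uniformly, and that $\Phi'=R+o(R)$ on compact subsets of the open disc.

Take a simple scale $s_1\le C/R$, with charged disc $B_*$ centered at $\zeta_0$. Because there are no slips at this scale, $\hat c/\zeta$ converges in measure on the unit circle to a constant $e^{i\omega}$.

The point $\zeta_0$ stays away from the circle. To see this, increase the radius of $B_*$ and of its mirror image by $s_1$, and restart the growth. The disc containing $B_*$ then always has radius at least $s/3$, so its edge recedes from $\zeta_0$ at a rate of at least $\frac13$. The restarted process obeys the same estimates, so it has a simple scale $s\ge C^{-1}$. At that scale the charged disc is interior and contains $B_*$. Thus $|\zeta_0|\le1-C^{-1}$.

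Put $x_0=\Phi(\zeta_0)$ and $\theta_0=\arg(x-x_0)$, and let $B_\rho$ be the disc of radius $\rho$ about $x_0$. The holes that meet $B_{R/C}$ lie in images of discs of the original family $\mathcal B(s_1)$. We call these images \emph{clusters}. Their total diameter is at most $C$. The cluster that contains $x_0$ has charge $1$, and the others have charge $0$. Consequently $\hat c$ has winding number one on $\partial B_\rho$ for all $\rho\le R/C$ outside a set of measure $C$. This implies
\begin{equation}
\E(B_{\rho'}\setminus B_\rho)\ge\pi\log(\rho'/\rho)-C/\rho\qquad(1\le\rho\le\rho'\le R/C).
\label{neck}
\end{equation}
On each of these circles, $\oint|j-\nabla\theta_0|^2=\oint|j|^2-2\pi/\rho$. The terms $2\pi/\rho$ account for all of $\int|j|^2$ up to a constant. On the remaining circles with $\rho\ge1$, the integral of $|\nabla\theta_0|^2$ is bounded. Therefore
\begin{equation}
\E(B_1)+\int_{\Omega\setminus B_1}|j-\nabla\theta_0|^2\le C .
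\label{bound}
\end{equation}

\head{$H\le H_*+o(1)$}

We next show that the vortex is central and occupies a single, nearly round hole.

Consider first the scale $R$. In the $\zeta$ plane, set $\hat c$ equal to zero in the discs of $\mathcal B(s_1)$, and extend it outside the unit circle by $e^{i\omega}\zeta/|\zeta|$. The jump part of its derivative tends to zero. By Eq.~(\ref{bound}) and (iv), it converges to a unit vector field $v$. This field is locally $H^1$ away from the limiting point $\zeta_0$, and equals $e^{i\omega}\zeta$ on the circle.

Substitute $\zeta=(z+\zeta_0)/(1+\bar\zeta_0z)$ and write $v=e^{i\vartheta}z/|z|$. On $|z|=1$ we have $\vartheta=\omega-2\,{\rm Im}\log(1+\bar\zeta_0z)$. Put $W=-\pi\log(1-|\zeta_0|^2)\ge0$, the usual renormalized energy \cite{BBH}. Outside $|\zeta-\zeta_0|<s$, and up to errors $O(s)$, the factor $z/|z|$ contributes $\pi\log(1/s)-W$ to the energy. The angle $\vartheta$ contributes at least $2W$, by Dirichlet's principle. Hence
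\[
\E(\Omega\setminus B_{sR})\ge\pi\log(1/s)+W-O(s)-o(1).
\]
Combine this with Eqs.~(\ref{Hexp}) and (\ref{neck}) and with $P\ge2\pi R$, and let $s\to0$. For $1\le\rho=o(R)$ we obtain
\begin{equation}
\E(B_\rho)+p+W\le\pi\log(2\rho)+\pi+C/\rho+o(1).
\label{core}
\end{equation}

For the matching lower bound we grow convex sets in place of discs. This combines the merging rule of (i) with the classical method of parallel curves \cite{PS}. Choose $\rho\to\infty$, with $\rho^2=o(R)$, so that the clusters meeting $B_{2\rho^2}\setminus B_\rho$ have total diameter $o(1)$. This is possible because the number of widely separated shells of this form tends to infinity. Start with the convex hulls of these neutral clusters, together with the convex hull of each remaining hole in $B_\rho$. Their total perimeter is at most some $p'=p+o(1)$, and their total charge is $1$.

Replace any two sets that meet by the convex hull of their union. By Cauchy's formula this does not increase the total perimeter. Between mergers, choose one charged set and move its boundary outward at unit speed. Its perimeter $\ell(t)$ at time $t$ is at most $p'+2\pi t$. Every charged set contains one of the inner holes, and so stays in $B_{\rho+t+1}$. Up to time $\rho^2$ the moving curves sweep out disjoint parts of $\Omega$, and $\hat c$ has nonzero winding number on each curve. Thus
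\begin{equation}
\E(B_{\rho^2+\rho+1})\ge\int_0^{\rho^2}\frac{2\pi^2\,dt}{\ell(t)}\ge\int_0^{\rho^2}\frac{2\pi^2\,dt}{p'+2\pi t}\ge\pi\log\frac{2\pi\rho^2}{p'} .
\label{convex}
\end{equation}
Comparison with Eq.~(\ref{core}) gives $p'-\pi-\pi\log(p'/\pi)+W\le o(1)$. Hence $p\to\pi$ and $\zeta_0\to0$, and the two integrals in Eq.~(\ref{convex}) differ by $o(1)$.

There are therefore times $t\to0$ at which $\ell(t)\to\pi$. Let $K$ be the set growing at such a time. Its perimeter exceeds that of the holes it contains by at most $o(1)$. The holes outside $K$ thus have total perimeter $o(1)$.

Now take the limit at the scale of the core, with origin at $x_0$. Extend $\hat c$ by zero outside $\Omega$. By Eq.~(\ref{bound}) and (iv), it converges to a field, again called $v$, with $|v|\in\{0,1\}$. Both the jump length and the total jump of $v$ are at most $\pi$. Away from the limit of the sets $K$, the field $v$ is a locally $H^1$ unit vector. It has winding number one at infinity, by Eq.~(\ref{bound}). The sets $K$ cannot, then, escape to infinity, and they converge to a convex set $K_\infty$ of perimeter $\pi$.

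Equation (\ref{core}) bounds the elastic energy of $v$ in $B_\rho$ by $\pi\log(2\rho)+C/\rho$. The curves at distance $t$ from $K_\infty$ have length $\pi+2\pi t$, and they already supply $\pi\log(2\rho)-O(1/\rho)$. Letting $\rho\to\infty$ forces equality on almost every curve. Therefore $\nabla v=0$ almost everywhere in $K_\infty$, while outside it the gradient of the angle is $\nabla^\perp\log(t+\frac12)$. This field is curl free, so $\log(t+\frac12)$ is harmonic. Its level curves then have constant curvature $\nabla^2t=1/(t+\frac12)$. We conclude that $K_\infty$ is a disc of radius $\frac12$, outside which $v$ is a symmetric vortex.

By (iv), the inner trace of $v$ on $\partial K_\infty$ takes only countably many values. Hence $v$ jumps along almost all of this circle. That exhausts the available jump length $\pi$, so $v$ equals a constant $v_0$ inside. If $|v_0|=1$, the total jump would be $\frac12\int_0^{2\pi}|e^{i\theta}-v_0|\,d\theta=4>\pi$. Thus $v_0=0$, and the holes fill $K_\infty$ up to area $o(1)$.

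Let $K_1$ be the hole with the greatest perimeter $P_1$. The total area of the holes is at most $P_1p/4\pi$, so $P_1\to\pi$. The other holes have total perimeter $p_1=o(1)$, and the area of $K_1$ tends to $\pi/4$. Move $x_0$ to the center of $K_\infty$. By (iii), Eq.~(\ref{bound}) and $\zeta_0\to0$, we have
\begin{equation}
|x-x_0|=\tfrac12+o(1)\ \text{on }\partial K_1,\qquad |x-x_0|=R+o(R)\ \text{on }\Gamma,\qquad \int_\Omega|j-\nabla\theta_0|^2\le C .
\label{near}
\end{equation}

\head{$H\le H_*$}

It remains to turn approximate roundness into exact roundness. We will bound $H-H_*$ from below by a sum of nonnegative deviations from a spiral annulus.

\emph{The shape.} Let $\Phi$ now map $q<|\zeta|<1$ conformally onto the region between $\partial K_1$ and $\Gamma$, with the unit circle going to $\Gamma$. Put $L=-\log q$ and $\theta=\arg\zeta$. The function $\gamma=\log[(\Phi-x_0)/\zeta]$ is holomorphic and single valued. Its real part is $\log R+o(1)$ on the outer circle and $L-\log2+o(1)$ on the inner one, and it has the same mean on both. Hence $L=\Lambda+o(1)$, and ${\rm Re}\,\gamma=\log R+o(1)$ throughout. Expanding $|1/\zeta+\gamma'|^2$ gives
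\[
\int|\gamma'|^2=\int\frac{d^2x}{|x-x_0|^2}-2\pi L=o(1),
\]
where the integrals are over the annulus and its image. We may therefore replace $\theta_0$ by $\theta$ in Eq.~(\ref{near}). Also, on $|\zeta|=\sqrt q$, the derivative $\Phi'=e^\gamma(1+\zeta\gamma')$ is within $o(R)$ of a constant of modulus $R$. After a rotation of $\zeta$ we can write
\[
\Phi'=R_c(1+f)^2,\qquad f=f_++f_-,\qquad f_+=\sum_{k\ge1}f_k\zeta^k,\qquad f_-=\sum_{k\ge1}f_{-k}(q/\zeta)^k ,
\]
with $R_c=R+o(R)$ real. Put $r=qR_c$, which tends to $\frac12$, and let $U=\sum_{k\ge1}|f_k|^2$ and $V=\sum_{k\ge1}|f_{-k}|^2$. Parseval's formula gives
\begin{equation}
P=2\pi R_c[1+U+O(q^2V)],\qquad P_1=2\pi r[1+V+O(q^2U)],
\label{Pars}
\end{equation}
with nonnegative remainders. In particular $U,V\to0$.

Let $\pi\hat R^2$ be the area inside $\Gamma$, and let $\delta=P/2\pi-\hat R\ge0$. The curve $\partial K_1$ is $re^{i\theta}+z(\theta)$ with $z'=ire^{i\theta}(2f+f^2)$. It encloses the area
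\[
\pi r^2+r^2\,{\rm Re}\int f^2d\theta+\tfrac12\,{\rm Im}\int\bar zz'\,d\theta=\pi r^2+O(U+V).
\]
With $\bar R=(R^2+r^2)^{1/2}$, the area constraint and Eq.~(\ref{Pars}) now give
\begin{equation}
P\ge2\pi\bar R+2\pi\delta-o(U+V),\qquad \log R_c\ge\log\bar R-U-o(U+V).
\label{area}
\end{equation}

The area formula for a Laurent series gives $\hat R^2\le R_c^2\sum_{n\ge0}|((1+f)^2)_n|^2/(n+1)$. These coefficients differ from those of $(1+f_+)^2$ by those of $2f_+f_-$, whose norm on the unit circle is $O(q\sqrt{UV})$. Applying Eq.~(\ref{Car}) to $1+f_+$, we find $\Sigma\le C\delta/R+Cq\sqrt{UV}$. Since $U-|f_1|^2\le2\Sigma+2U^2$,
\begin{equation}
U\le|f_1|^2+o(U+V+\delta).
\label{f1}
\end{equation}
The mode $f_1$ displaces the hole from the center.

\emph{The other holes.} Write $\zeta=qe^{t+i\theta}$, so that the annulus becomes a cylinder $\mathcal C$ with $0<t<L$. Let $\mathcal C'$ be the part that corresponds to $\Omega$, and express $j$ in the coordinates $(t,\theta)$. Where $|f|<\frac12$, the map stretches lengths on the cylinder by at least $r/4$. By (ii), applied to $f_+$ and to $f_-$, the other holes are covered by finitely many discs of total radius
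\[
\varrho\le C(p_1+U+V)=o(1).
\]
If there are no other holes, we take $\varrho=0$.

We fill these discs by harmonic replacement, a device familiar from free discontinuity problems \cite{AFP}. The field $u=\hat c\,e^{-i\theta}$ has $\int_{\mathcal C'}|\nabla u|^2\le C$. Reflect it evenly across both ends of $\mathcal C$ to obtain a field on a torus. Grow the discs and their mirror images by a factor $e^N$, where $N\ge32$ is a large constant. Let $Y$ be the part of $\mathcal C$ covered at the end, so that $|Y|\le C\varrho^2$.

By Eq.~(\ref{grow}) there is an intermediate scale at which
\[
\sum_B r_B\oint_{\partial B}|\nabla u|^2\le\frac2N\int_{Y\cap\mathcal C'}|\nabla u|^2<2\pi .
\]
A charged disc would contribute at least $2\pi$, so all these discs are neutral. Inside each, replace the angle of $u$ by the harmonic extension of its boundary values. The extension has Dirichlet integral at most $r_B\oint|\nabla u|^2$, and it respects the reflection. The new field has bounded energy on a cylinder of length $L\to\infty$, so it does not wind around the cylinder. We write it as $e^{i\vartheta}$, with $\vartheta$ single valued.

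Put $\psi_+=\vartheta(L,\cdot)$ and $\psi_-=\vartheta(0,\cdot)-\pi$, with means $\bar\psi_\pm$. Let $\omega_\pm$ be easy angles nearest to $\bar\psi_\pm$. Their twist obeys $|\tau|\le C\sqrt L$, by the Schwarz inequality. Take $b$, $r_s$ and $G$ from the spiral annulus that belongs to this pair, and note that $b\to0$. With the constant vector $X=(b,1)$, define
\[
J=\int_{\mathcal C'}|j-X|^2 .
\]
The filled discs carry a Dirichlet integral of at most $N^{-1}\int_{Y\cap\mathcal C'}|\nabla u|^2\le2(J+b^2|Y|)/N$. Hence
\begin{equation}
\int_{\mathcal C}|\nabla(\vartheta-bt)|^2\le\tfrac98J+C\varrho^2 .
\label{fill}
\end{equation}

We have $\E=\frac12J+\int_{\mathcal C'}(j\cdot X-\frac12|X|^2)$. In the last integral, replace $j$ by $(0,1)+\nabla\vartheta$ and $\mathcal C'$ by $\mathcal C$. The change is confined to $Y$, and the Schwarz inequality bounds it by $C(\varrho^2+\varrho\sqrt J)$. The result is
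\begin{align}
\E={}&\tfrac12J+\pi(1-b^2)L+2\pi b\tau+b\int(\psi_+-\omega_+)\,d\theta\nonumber\\
&-b\int(\psi_--\omega_-)\,d\theta+O(\varrho^2+\varrho\sqrt J).
\label{bulk}
\end{align}

\emph{The boundary energy.} We treat the two ends together and drop the subscripts. Let $(\lambda,\beta)=(R_c,b)$ at the outer end and $(\lambda,\beta)=(r,-b)$ at the inner end. The line element is $\mu\,d\theta$, with $\mu=\lambda|1+f|^2$. Outside the filled discs, $\phi=\psi-2\arg(1+f)$.

Call a point of an end \emph{good} if it is outside those discs and if both $|f|$ and $|\psi-\bar\psi|$ are at most $\min_ig_i/20$. At such a point $\phi\in I_\omega$. Define
\[
\A=R_c\int_{\text{good, outer end}}[\phi-\phi_{\omega_+}(b/\mu)]^2d\theta,\qquad
\D=U+V+\delta+p_1+J+\A .
\]
Since $\varrho\le C\D$ and $\varrho\to0$, the error in Eq.~(\ref{bulk}) is $o(\D)$. The trace inequality and Eq.~(\ref{fill}) give $\int|\psi-\bar\psi|^2d\theta\le C\D$. The bad points therefore have measure at most $C\D$. By the Schwarz inequality,
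\begin{equation}
\int_{\rm bad}(1+|f|+|\psi-\omega|)\,d\theta\le C\D .
\label{bad}
\end{equation}

At a good point, Eq.~(\ref{Leg}) gives
\[
\mu w(\phi)+\beta(\psi-\omega)\ge\mu m_\omega(\beta/\mu)+2\beta\arg(1+f)+C^{-1}\lambda[\phi-\phi_\omega(\beta/\mu)]^2 .
\]
As a function of the complex number $f$, the sum of the first two terms on the right has $C^2$ norm $O(b)$. It is thus at least
\[
\lambda m_\omega(\beta/\lambda)+{\rm Re}(\xi f)-C|b||f|^2
\]
for some constant $\xi=O(b)$. At a bad point we use only $w\ge0$. The left side then obeys this last bound up to an error $C|b|(1+|f|+|\psi-\omega|)$. The term linear in $f$ integrates to zero, and Eq.~(\ref{bad}) controls the error. Therefore
\begin{equation}
\int[\mu w(\phi)+\beta(\psi-\omega)]\,d\theta\ge2\pi\lambda m_\omega(\beta/\lambda)-o(\D),
\label{ends}
\end{equation}
with an additional $C^{-1}\A$ on the right at the outer end.

Now add the lengths $P+P_1+p_1$ and the two integrals of $w$ to Eq.~(\ref{bulk}). Use Eqs.~(\ref{Pars}), (\ref{area}) and (\ref{ends}), together with $L=\log(R_c/r)$. The function $\lambda m_{\omega_+}(b/\lambda)$ is nondecreasing, with derivative $O(b^2/\lambda^2)$. By Eq.~(\ref{area}), replacing $R_c$ by $\bar R$ in it costs only $o(\D)$. We arrive at
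\begin{equation}
H\ge G(r)+\tfrac12J-\pi U+2\pi rV+2\pi\delta+p_1+C^{-1}\A-o(\D).
\label{almost}
\end{equation}
Because $H\le H_*\le G(r)$, this implies $\D\le CU\to0$.

\emph{The position of the hole.} The negative term in Eq.~(\ref{almost}) is the attraction of the vortex to the outer edge. We show that anchoring outweighs it. On the outer end, set
\[
\chi=\psi_+-\phi_{\omega_+}(b/R_c)-2\,{\rm Im}f .
\]
At good points, $|\chi|\le|\phi-\phi_{\omega_+}(b/\mu)|+C|f|/R+C|f|^2$. With Eq.~(\ref{bad}) this gives
\[
\int|\chi|\,d\theta\le C\sqrt{\D/R}+C\D=o(\sqrt\D).
\]
The coefficient $\hat\psi_1$ of $e^{i\theta}$ in $\psi_+$ thus satisfies $|\hat\psi_1|=|f_1|+o(\sqrt\D)$. By Eq.~(\ref{f1}), $|\hat\psi_1|^2\ge U-o(\D)$.

The modes $e^{\pm i\theta}$ alone contribute at least $4\pi|\hat\psi_1|^2\tanh L$ to the left side of Eq.~(\ref{fill}). Hence $J\ge3\pi U-o(\D)$, and
\[
\tfrac12J-\pi U\ge\tfrac1{12}J+\tfrac\pi4U-o(\D).
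\]
Equations (\ref{G}) and (\ref{almost}) now give, for all large $R$,
\begin{equation}
H\ge H_*+C^{-1}\left[\D+(r-r_s)^2\right].
\end{equation}

We assumed $H\le H_*$, so $\D=0$, $r=r_s$ and $H=H_*$. There are no other holes, since $p_1=0$. The map $\Phi$ is a similarity, since $U=V=0$. The texture is a logarithmic spiral, since $J=0$, and $\A=0$ fixes its phase. The state is therefore one of the critical spiral annuli of energy $H_*$.

Lastly, suppose that $\Omega$ has several components and that $H\le H_*(R)$. Let the largest component have area $\pi R_1^2$. The isoperimetric inequality bounds the total perimeter below by $2\pi R^2/R_1$, so $R_1\ge R-C\log R$. The remaining components thus have total area $A'\le CR\log R$, and they cost at least $2\sqrt{\pi A'}$. The largest one costs at least $H_*(R_1)$. Dilating a connected minimizer gives
\[
H_*(R)\le H_*(R_1)\,R/R_1\le H_*(R_1)+CA'/R<H_*(R_1)+2\sqrt{\pi A'},
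\]
which is a contradiction. This completes the proof.

\head{$\sigma(\phi)=\sigma_0+a_1\cos\phi+a_2\cos2\phi$}

This is the line tension for which Ref.~\cite{RB} predicted a cusp, under the assumption $a_2\ll a_1$. We require only that $\sigma$ be positive, that $a_1\ne0$, and that $4a_2\ne|a_1|$.
\begin{itemize}
\item For $4a_2<|a_1|$ there is one easy angle, and $\sigma_*=\sigma_0-|a_1|+a_2$. A large domain has exactly two ground states up to translation. They are mirror images, with twists $\tau=\pm\pi$, so the texture is chiral although the energy is not. Every simply connected state lies higher by at least $[1-o(1)]\pi\kappa\Lambda$.
\item For $4a_2>|a_1|$ the easy angles are $\pm\phi_0$, with $\cos\phi_0=-a_1/4a_2$ and $0<\phi_0<\pi$. Then $\tau_0=|\pi-2\phi_0|$ and $\nu=1+\tau_0^2/\pi^2>1$. The ground state of a large domain is again a spiral annulus.
\end{itemize}
For a single harmonic $\sigma_0+a_n\cos n\phi$ we have $\nu=2/n$. The annulus is the ground state at large $R$ for $n=1$, and it is not for $n\ge3$. The case $n=2$ has $\nu=1$, and our argument does not decide it.

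The radius of the hole would give a direct measurement of $\kappa/\sigma_*$, provided this length is large on the molecular scale. The hole must be nucleated, so boojum domains may persist as metastable states, as suggested in Ref.~\cite{PL}. We have found their energy to logarithmic order, but not the shape of their protrusions.

In summary, a large $XY$ domain with a generic line tension has a ground state that can be written in closed form, up to the three equations (\ref{EL}). The anisotropy leaves both boundaries perfectly circular, even when it would give a rigid domain corners. It acts instead on the topology of the domain and on the twist of the texture. Our proof gives no value for the radius at which the hole first appears. That radius, and the borderline case $\nu=1$, remain to be determined.

\end{document}
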